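\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}_d^*}
\newcommand{\att}{\Phi^{\mathrm{att}}}
\newcommand{\rep}{\Phi^{\mathrm{rep}}}

\title{Ecalle heights and rigidity of baby multicorns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In \cite{IM2}, Inou and Mukherjee proved that in even degree the straightening map from a baby multicorn to the multicorn is discontinuous. They conjectured that the baby multicorns are also dynamically different from one another. We prove this conjecture in every degree, and in a stronger form: if a homeomorphism between two baby multicorns merely matches corresponding hyperbolic components, then the two sets differ by a Euclidean symmetry of the multicorn. We also show that straightening is discontinuous along whole arcs in every degree, odd degrees included. The proofs use the deformation that parametrizes a parabolic arc by Ecalle height. It yields a real function that records where hyperbolic components accumulate on the arc, and the order of the values of this function determines the arc up to symmetry.
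\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Mandelbrot set contains infinitely many small copies of itself. Douady and Hubbard \cite{DH} explained this by renormalization. For parameters in a small copy, an iterate of the map behaves near the critical point like a quadratic polynomial, and the \emph{straightening map}, which assigns this polynomial to the parameter, is a homeomorphism.

The antiholomorphic counterpart of the Mandelbrot set is the \emph{multicorn} $\M$, the connectedness locus of the family
\[
f_c(z)=\overline z^{\,d}+c,\qquad d\geq2.
\]
For $d=2$ it is the \emph{Tricorn}, which Milnor \cite{Mi} encountered in the parameter plane of real cubic polynomials. By a \emph{symmetry} of $\M$ we mean an element of the group generated by $c\mapsto e^{2\pi i/(d+1)}c$ and $c\mapsto\overline c$. A \emph{hyperbolic component} is a component of the set of parameters with an attracting cycle in $\C$. It contains a unique \emph{center}, at which the critical point is periodic \cite{NS}. Around every hyperbolic component $H$ of odd period there is a compact set $\cR(H)$ of renormalizable parameters, called a \emph{baby multicorn}, with an injective straightening map $\chi_H:\cR(H)\to\M$. For the component $H_0$ of period one, $\cR(H_0)=\M$. Straightening labels the hyperbolic components of each baby multicorn by those of $\M$, and in pictures all these sets look alike.

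Their topology is more delicate than the pictures suggest. Hubbard and Schleicher \cite{HS} showed that $\M$ is not path connected, because the `umbilical cord' leading to a component of odd period can oscillate without landing. Inou \cite{In3} proved with computer assistance that $\chi_H$ is discontinuous for the real baby Tricorn of period three. Inou and Mukherjee \cite{IM2} then proved discontinuity for every $H\neq H_0$ when $d$ is even. Their argument compares a cord that lands, along an axis of symmetry, with one that does not. It therefore does not distinguish two baby multicorns that both avoid the axes. They conjectured that, apart from symmetry, straightening never induces a homeomorphism between two baby multicorns.

We prove this conjecture for a much larger class of homeomorphisms. Call a homeomorphism $\xi:\cR(H_1)\to\cR(H_2)$ \emph{combinatorial} if for every center $a\in\cR(H_1)$, the parameter $\chi_{H_2}(\xi(a))$ lies in the hyperbolic component containing $\chi_{H_1}(a)$, or in an image of that component under a symmetry. Nothing is assumed about multipliers or about non-hyperbolic parameters. If $\chi_{H_2}^{-1}\circ\chi_{H_1}$ is a homeomorphism, then it is combinatorial.

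\begin{theorem}[Rigidity of baby multicorns]\label{main}
Let $d\geq2$, and let $H_1,H_2$ be hyperbolic components of $\M$ of odd period. There is a combinatorial homeomorphism $\cR(H_1)\to\cR(H_2)$ if and only if a symmetry of $\M$ maps $H_1$ to $H_2$.
\end{theorem}

The same method gives the following result. To our knowledge, even the existence of a discontinuity was not known for odd $d$.

\begin{theorem}[Arcs of discontinuity]\label{discont}
Let $d\geq2$, and let $H\neq H_0$ be a hyperbolic component of odd period. Then $\chi_H$ is discontinuous at every point of some non-degenerate subarc of $\partial H$.
\end{theorem}

Our starting point is the method by which Bogdanov, Mamayusupov, Mukherjee and Schleicher \cite{BMMS}, following \cite{HS,MNS}, described the boundaries of hyperbolic components in an antiholomorphic family on tori. An antiholomorphic parabolic map has a real conformal invariant, the Ecalle height of its critical value, and a quasiconformal deformation of the attracting cylinder that changes this height traces out an arc of the boundary. We follow the effect of this deformation on the \emph{repelling} cylinder. By the Schwarz lemma, each point of the Julia set in that cylinder is level with the critical value for exactly one parameter on the arc. This defines the \emph{height profile} of the arc. A combinatorial homeomorphism must preserve or reverse the order of its values, and we recover the polynomial from that order.

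The general route, from continuity through parabolic implosion to an analytic conjugacy, is that of Inou's work on holomorphic straightening \cite{In2}, which develops an example in \cite{DH}. Our contraction argument is in the spirit of Thurston's pullback map, and the rescaling in Lemma \ref{conformal} is in the spirit of \cite{Su,Ta}. The final passage from a local conjugacy to an affine one is a variant of results of Inou \cite{In1} and Inou--Mukherjee \cite{IM3}; we include a direct proof of the version we need.

Section \ref{prelim} collects known facts on parabolic arcs and straightening. In Section \ref{profile} we construct the height profile, and in Section \ref{limits} we show how it can be read off from the parameter plane. In Section \ref{rigid} we prove that it determines the arc up to symmetry, and deduce both theorems.

\section{Parabolic Arcs, and Straightening}\label{prelim}

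Fix $d\geq2$ and a hyperbolic component $H$ of odd period $k$. We write $g_c=f_c^{\circ k}$, which is antiholomorphic, and $G_c=g_c^{\circ2}$, which is holomorphic. A cycle of period $k$ is \emph{simple parabolic} if $G_c$ has the form $w\mapsto w+w^2+\cdots$ in a local coordinate at its points.

The following facts are from \cite{HS,MNS}. The connected components of the set of parameters with a simple parabolic cycle of period $k$ are arcs, called \emph{parabolic arcs}. Each lies on the boundary of exactly one hyperbolic component of odd period, and that period is $k$. The boundary $\partial H$ is a Jordan curve made of $d+1$ parabolic arcs and their endpoints.

Let $c$ lie on a parabolic arc $\cC\subset\partial H$. Let $U_c$ be the Fatou component containing $0$, let $J_c=\partial U_c$, and let $z_c\in J_c$ be the parabolic point attracting $U_c$ under $g_c$. The attracting and repelling Fatou coordinates $\att_c,\rep_c$ at $z_c$ can be chosen to conjugate $g_c$ to
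\[
\zeta\mapsto\overline\zeta+1/2.
\]
They are then unique up to real translation, so their imaginary parts, the \emph{Ecalle heights}, are well defined. The critical Ecalle height $h=\Im\att_c(g_c(0))$ parametrizes the arc by a homeomorphism $c_\cC:\R\to\cC$. The maps on $\cC$ are conjugate by quasiconformal homeomorphisms that depend continuously on $h$. The holomorphic fixed point index $\iota(h)$ of $G_c$ at $z_c$ is real and tends to $+\infty$ as $h\to\pm\infty$ \cite[Proposition 3.7]{HS}.

The baby multicorn $\cR(H)$ consists of all $c\in\M$ such that rational external rays that land together for the center of $H$ also land together for $f_c$. For such $c$, the map $g_c$ has an anti-polynomial-like restriction of degree $d$ around $0$ with connected filled Julia set, the \emph{renormalization} of $f_c$. It is \emph{hybrid equivalent} to some $f_m$: the two maps are conjugate near their filled Julia sets by a quasiconformal map whose $\overline\partial$-derivative vanishes almost everywhere on the filled Julia set. The parameter $m$ is unique up to the rotational symmetries, and an external marking singles out one choice $m=\chi_H(c)$. We use two known properties; see \cite{IK,IM2}.

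\begin{enumerate}
\item[(R1)] The set $\cR(H)$ is compact and contains $\overline H$. The map $\chi_H$ is injective, and its image contains every hyperbolic component.
\item[(R2)] Suppose that $a_n\to a$ in $\cR(H)$, that $m_n\to m$, and that the renormalization of $f_{a_n}$ is hybrid equivalent to $f_{m_n}$. Then along a subsequence, suitable hybrid conjugacies converge uniformly near the filled Julia set of $f_m$ to a quasiconformal conjugacy from $f_m$ to the renormalization of $f_a$.
\end{enumerate}
Property (R2) is the compactness of hybrid conjugacies from \cite[Chapter II, \S7]{DH}. It applies on all of $\cR(H)$ because components of odd period are primitive, so that the renormalizations are defined on puzzle pieces that move continuously with the parameter.

A hybrid conjugacy preserves simple parabolic points and critical Ecalle heights. Each of $\partial H$ and $\partial H_0$ has exactly $d+1$ parameters of a given height. By (R1), a parameter of $\cR(H)$ whose renormalization has a simple parabolic fixed point therefore lies on a parabolic arc of $\partial H$.

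On a parabolic arc of period one, the Julia set is a Jordan curve, parametrized by external angles. By straightening, for $c$ on any parabolic arc there is a positively oriented homeomorphism
\[
\gamma_c:\R/\mathbb Z\to J_c,\qquad \gamma_c(0)=z_c,\qquad g_c(\gamma_c(\theta))=\gamma_c(-d\theta).
\]
It is unique, since the iterated preimages of the angle $0$ are dense. Hence a quasiconformal conjugacy between two such renormalizations respects these parametrizations. The map $g_c$ has no critical point on $J_c$, and its fixed points on $J_c$ other than $z_c$ are repelling.

\begin{lemma}[No Smooth Subarcs]\label{rough}
No non-degenerate subarc of $J_c$ lies in a level set of a non-constant harmonic function.
\end{lemma}
\begin{proof}
Such a level set is a smooth curve away from a discrete set, so $J_c$ would contain a smooth open subarc. Both branches of $J_c$ leave $z_c$ in the same direction, namely the repelling one. Thus $J_c$ has a cusp at $z_c$ and at all its iterated preimages in $J_c$. These are dense in $J_c$.
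\end{proof}

\section{Height Profiles of Parabolic Arcs}\label{profile}

Fix a parabolic arc $\cC$. For $c=c_\cC(h)$ and $\theta>0$, the points $\gamma_c(d^{-2n}\theta)$ form a backward orbit of $G_c$ that converges to $z_c$ through the repelling petal. Therefore
\[
Y(h,\theta):=\Im\rep_c\bigl(\gamma_c(d^{-2n}\theta)\bigr)
\]
does not depend on $n$ once $n$ is large. We want to solve the equation $Y(h,\theta)=h$. The first step is an estimate of the kind used in \cite{BE}.

\begin{lemma}[Ends of the Arc]\label{ends}
If $|h|$ is large enough, then $|Y(h,\theta)|<|h|$ for all $\theta$.
\end{lemma}
\begin{proof}
The horn map $E$ is defined by $E(e^{2\pi i\rep_c})=e^{2\pi i\att_c}$ on the projection of the basin of $z_c$ to the repelling cylinder $\C^*$. It is a covering over the complement of the projected critical orbits, which here are two points of moduli $e^{\pm2\pi h}$. It extends to fix $0$ and $\infty$, and the product of its multipliers there is $e^{4\pi^2(1-\iota(h))}$; see \cite{BE}. Since $E$ commutes with $w\mapsto-1/\overline w$, we get $|E'(0)|=e^{2\pi^2(1-\iota(h))}$.

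The branch of $E^{-1}$ fixing $0$ is univalent on $\{|w|<e^{-2\pi|h|}\}$, and its image avoids the projection of the Julia set. That projection contains points of moduli $e^{\pm2\pi Y(h,\theta)}$. The Koebe one-quarter theorem gives
\[
|Y(h,\theta)|\leq|h|-\pi(\iota(h)-1)+\frac{\log4}{2\pi}.
\]
The lemma follows because $\iota(h)\to+\infty$.
\end{proof}

\begin{lemma}[Contraction of Heights]\label{contract}
The functions $Y$ and $\partial_hY$ are continuous on $\R\times(0,\infty)$. If $Y(h,\theta)=h$, then $\partial_hY(h,\theta)<1$.
\end{lemma}
\begin{proof}
We carry out the deformation of Ecalle height with an extremal Beltrami coefficient, and let its parameter be complex.

Let $c=c_\cC(0)$ and $P=f_c^{\circ2}$, and normalize $\att_c(g_c(0))=0$. Since $k$ is odd, $e^{2\pi i\att_c}$ extends to a holomorphic map $\Pi$ from the whole parabolic basin to $\C^*$ with $\Pi\circ f_c=I\circ\Pi$, where $I(w)=-1/\overline w$. The critical orbit projects to $\{1,-1\}$.

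The integrable holomorphic quadratic differentials on $\C^*\setminus\{\pm1\}$ form a complex line, so we can choose one, $q\neq0$, with $I^*q=\overline q$. Put $\mu=\overline q/|q|$. For $t\in\D$, let $w_t$ be a quasiconformal homeomorphism of the sphere that fixes $0$ and $\infty$ and has Beltrami coefficient $t\mu$. By Teichm\"uller's theorem, $t$ parametrizes the Teichm\"uller space of the four-punctured sphere. Hence
\[
\lambda:\D\to\C\setminus\{0,1\},\qquad\lambda(t)=w_t(1)/w_t(-1),
\]
is a universal covering.

Let $\varphi_t$ be the quasiconformal homeomorphism of $\C$ with Beltrami coefficient $t\,\Pi^*\mu$ on the parabolic basin and $0$ elsewhere, normalized by $\varphi_t(z)=z+o(1)$ at infinity. Then $P_t=\varphi_t\circ P\circ\varphi_t^{-1}$ is a holomorphic family of polynomials with a persistent simple parabolic cycle. For real $t$ the Beltrami coefficient is $f_c$-invariant, so $\varphi_t$ conjugates $f_c$ to a member of our family. By continuity its parameter lies on $\cC$; call it $c_\cC(h(t))$. The projection to its attracting cylinder is a constant multiple of $w_t\circ\Pi\circ\varphi_t^{-1}$, which gives
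\[
\lambda(t)=-e^{-4\pi h(t)}\qquad(-1<t<1).
\]
Since $\lambda$ is a local hyperbolic isometry and the negative real axis is a complete geodesic, $h:(-1,1)\to\R$ is a diffeomorphism.

Now take $x=\gamma_c(d^{-2n}\theta)$ with $n$ large, let $\Phi_t$ be a repelling Fatou coordinate of $P_t^{\circ k}$ at $\varphi_t(z_c)$, and put
\[
\lambda_\theta(t)=\exp\Bigl(2\pi i\bigl(\Phi_t(\varphi_t(x))-\Phi_t(\varphi_t(g_c(x)))\bigr)\Bigr).
\]
This does not depend on $n$, which can be chosen locally uniformly in $(t,\theta)$. Fatou coordinates depend holomorphically on parameters, so $\lambda_\theta(t)$ is holomorphic in $t$ and continuous in $(t,\theta)$. The points $x$ and $g_c(x)$ are distinct in the repelling cylinder, and $\varphi_t$ induces a bijection of repelling cylinders. Thus $\lambda_\theta$ omits $0$ and $1$. For real $t$,
\[
\lambda_\theta(t)=-e^{-4\pi Y(h(t),\theta)}.
\]
The continuity statements now follow from Cauchy's formula.

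Suppose that $Y(h,\theta)=h$ at $h=h(t_0)$. Write $\lambda_\theta=\lambda\circ u$, where $u:\D\to\D$ is holomorphic and $u(t_0)=t_0$. Then $\partial_hY(h,\theta)=u'(t_0)$. By the Schwarz lemma this real number is less than $1$, unless $u$ is the identity. In that case $Y(h,\theta)=h$ for all $h$, contrary to Lemma \ref{ends}.
\end{proof}

By these two lemmas, $h\mapsto Y(h,\theta)-h$ has exactly one zero, and changes sign there.

\begin{definition}[Height Profile]
The \emph{height profile} of $\cC$ is the function $\eta_\cC:(0,\infty)\to\R$ that assigns this zero to $\theta$.
\end{definition}

\begin{corollary}\label{expansion}
The function $\eta_\cC$ is continuous and is not constant on any interval. If $\theta_0>0$ and $c=c_\cC(\eta_\cC(\theta_0))$, then there is $b\in\C^*$ such that, as $\theta\to\theta_0$,
\[
\eta_\cC(\theta)=\eta_\cC(\theta_0)+\Im\bigl(b\,(\gamma_c(\theta)-\gamma_c(\theta_0))\bigr)+o\bigl(|\gamma_c(\theta)-\gamma_c(\theta_0)|\bigr).
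\]
\end{corollary}
\begin{proof}
The function $\eta_\cC$ is bounded and has closed graph, so it is continuous. Put $h_0=\eta_\cC(\theta_0)$. The mean value theorem in the variable $h$ gives
\[
\eta_\cC(\theta)-h_0=\frac{Y(h_0,\theta)-Y(h_0,\theta_0)}{1-\partial_hY(h_0,\theta_0)+o(1)}.
\]
Near $\theta_0$ we have $Y(h_0,\theta)=\Im F(\gamma_c(\theta))$, where $F$ is a local inverse of an iterate of $G_c$ followed by $\rep_c$. As $F$ is conformal, this proves the expansion. By Lemma \ref{rough}, it also shows that $\eta_\cC$ is not constant near $\theta_0$.
\end{proof}

\section{Limits of Hyperbolic Components}\label{limits}

When $c$ leaves a parabolic arc on the side opposite to $H$, orbits pass from the attracting petal to the repelling one and keep their Ecalle height. We use this in the following form. It is the theory of perturbed Fatou coordinates \cite{Sh}, with the antiholomorphic normalization of \cite[\S4]{HS}; see also \cite[\S2]{IM1}.

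\begin{theorem}[Parabolic Implosion]\label{implosion}
Every point $c_*$ of a parabolic arc $\cC\subset\partial H$ has a neighborhood $V$ with the following property. For $c\in V\setminus\overline H$ there are a number $T(c)>0$ and a univalent map $\Psi_c$ from the strip $\{0<\Re\zeta<T(c)\}$ into a small neighborhood of $z_{c_*}$, both continuous in $c$, such that
\[
g_c(\Psi_c(\zeta))=\Psi_c(\overline\zeta+1/2)
\]
whenever both sides are defined. As $c\to c'\in V\cap\cC$, we have $T(c)\to\infty$, and
\[
\Psi_c\to(\att_{c'})^{-1},\qquad\Psi_c(T(c)+\,\cdot\,)\to(\rep_{c'})^{-1}
\]
locally uniformly on the right and left half-planes respectively, for a suitable continuous normalization of the Fatou coordinates.
\end{theorem}

In this section the petals are the images of these half-planes. Note that as $c\to c'$,
\begin{equation}\label{middle}
\Psi_c(\zeta_c)\to z_{c'}\quad\text{if}\quad\Re\zeta_c\to\infty\ \text{ and }\ T(c)-\Re\zeta_c\to\infty.
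\end{equation}
Indeed, any limit of $\Psi_c(\zeta_c+\,\cdot\,)$ is a bounded entire function. Its constant value is a fixed point of $G_{c'}$ near $z_{c_*}$, and hence is $z_{c'}$.

\begin{definition}[Exit Angle]
Let $c_n\notin\overline H$ converge to $c\in\cC$. The sequence \emph{exits at} $\theta>0$ if there are integers $N_n\to\infty$ such that
\[
g_{c_n}^{\circ(2j_n+1)}(0)-\gamma_c\bigl(d^{2(j_n-N_n)}\theta\bigr)\longrightarrow0
\]
for every sequence of integers $j_n\leq N_n$ tending to infinity.
\end{definition}

Thus the critical orbit passes the parabolic point once, and leaves along the backward orbit of $\gamma_c(\theta)$.

\begin{lemma}[The Exit Angle Determines the Limit]\label{exit}
If $c_n\to c_\cC(h)$ exits at $\theta$, then $h=\eta_\cC(\theta)$.
\end{lemma}
\begin{proof}
Write $c=c_\cC(h)$ and $T_n=\lfloor T(c_n)\rfloor$. By Theorem \ref{implosion}, there are $\zeta_n\to\att_c(g_c(0))$ and a constant $M_0$ such that
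\[
g_{c_n}^{\circ(2j+1)}(0)=\Psi_{c_n}(\zeta_n+j)\qquad(M_0\leq j\leq T_n-M_0).
\]
Pass to a subsequence along which $\zeta_n+T_n-T(c_n)$ has a limit $\zeta$. Then $\Im\zeta=h$. For each $M\geq M_0$, the orbit points with $j=T_n-M$ converge to $x_M=(\rep_c)^{-1}(\zeta-M)$.

Since $x_M\neq z_c$, the exit condition shows that $N_n-T_n$ is bounded above. It is also bounded below, since otherwise \eqref{middle} would give $\gamma_c(d^{-2l}\theta)=z_c$ for all $l\geq0$. So we may assume that $N_n-T_n$ is a constant $l_0$. Then $x_M=\gamma_c(d^{-2(M+l_0)}\theta)$ for all large $M$, and $Y(h,\theta)=\Im\zeta=h$.
\end{proof}

Next we show that every exit angle is realized by a sequence of entire hyperbolic components. It suffices to do this in period one. Fix a parabolic arc $\cC_0\subset\partial H_0$ for the rest of the paper.

\begin{lemma}[Components with a Given Exit Angle]\label{components}
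For every $\theta>0$ there are hyperbolic components $W_n\neq H_0$ such that every sequence $m_n\in W_n$ converges to $c_*=c_{\cC_0}(\eta_{\cC_0}(\theta))$ and exits at $\theta$.
\end{lemma}
\begin{proof}
The statement is unchanged if we divide $\theta$ by $d^2$. So we may assume that $\gamma_c((0,\theta])$ lies in the repelling petal for all $c\in\cC_0$ near $c_*$. Put $x=\gamma_{c_*}(\theta)$, and fix an odd $L$ such that $f_{c_*}^{\circ L}(0)$ lies in the attracting petal.

Given a small $\epsilon>0$, let $A=\{c_{\cC_0}(h):|h-\eta_{\cC_0}(\theta)|\leq\epsilon\}$. For $c\in A$ put $\alpha_c=\att_c\circ f_c^{\circ L}$, so that $\Im\alpha_c(0)=h$. The function $Y(h,\theta)-h$ has opposite signs at the two ends of $A$. Choose a closed disk $B$ centered at $0$, of radius less than $\epsilon$, so small that $Y(h,\theta)-\Im\alpha_c(w)$ has these same signs at the ends for all $w\in B$. We also require that for $c\in A$, the disk $2B$ lies in $U_c$, misses the forward orbit of the critical value, and contains no critical point of $f_c^{\circ L}$ other than $0$.

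Iterated preimages of $0$ accumulate at $x$. Take one of them, $y$, with $f_{c_*}^{\circ j}(y)=0$, and follow it along $A$ by the quasiconformal conjugacies. Let $\sigma_c$ be the corresponding inverse branch of $f_c^{\circ j}$ on $2B$. Its image avoids $J_c$. By the Koebe theorems, $\sigma_c\to\gamma_c(\theta)$ and $D\sigma_c\to0$ uniformly on $A\times B$ as $y\to x$. Fix $y$ so close to $x$ that $|\sigma_c-\gamma_c(\theta)|<\epsilon$ on $B$ and that $\beta_c=\rep_c\circ\sigma_c$ satisfies:
\begin{enumerate}
\item[(a)] $\Im(\beta_c-\alpha_c)$ is positive on $B$ at one end of $A$, and negative on $B$ at the other;
\item[(b)] $\|D\beta_c\|<\|D\alpha_c\|$ on $\partial B$ for all $c\in A$.
\end{enumerate}

Let $Q$ be a thin closed topological rectangle that has $A$ as one side and otherwise lies outside $\overline{H_0}$. The branches $\sigma_c$ extend continuously to $c\in Q$. For $c\in Q\setminus A$, define on $B$
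\[
\alpha_c=\Psi_c^{-1}\circ f_c^{\circ L},\qquad\beta_c=\Psi_c^{-1}\circ\sigma_c.
\]
If $Q$ is thin enough, Theorem \ref{implosion} shows that these maps are defined, that (a) holds along the two sides adjacent to $A$, and that (b) holds throughout. Moreover, $\Re(\beta_c-\alpha_c)\to+\infty$ uniformly as $c\to A$. Choose an integer $N>1/\epsilon$ that exceeds $\Re(\beta_c-\alpha_c)$ on $B$ for all $c$ in the side opposite to $A$. Consider the equation
\begin{equation}\label{periodic}
\beta_c(w)-\alpha_c(w)=N,\qquad(c,w)\in(Q\setminus A)\times B.
\end{equation}
It implies $f_c^{\circ(L+2N)}(w)=\sigma_c(w)$. So $w$ is fixed by $f_c^{\circ(L+2N+j)}$, whose derivative at $w$ has norm $\|D\alpha_c(w)\|/\|D\beta_c(w)\|$.

The Poincar\'e--Miranda theorem, applied to $Q$ with a narrow strip along $A$ removed, gives a solution of \eqref{periodic} with $w=0$. This parameter is the center of a hyperbolic component $W$. Follow the attracting periodic point $w$ along any path in $W$ starting at the center. Equation \eqref{periodic} persists as long as $(c,w)$ stays in its domain, because $f_c^{\circ(L+2N)}(w)$ and $\sigma_c(w)$ are both preimages of $w$ under $f_c^{\circ j}$, which is locally injective there. But $(c,w)$ cannot reach the boundary of that domain. Two sides of $Q$ are excluded by (a), the other two by the size of the real part, and $\partial B$ is excluded by (b) since $w$ is attracting. Hence $W\subset Q$, and \eqref{periodic} has a solution $w\in B$ for every $c\in W$.

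Let $\epsilon\to0$, taking the rectangles so thin that $Q\to c_*$ and $\sigma_c(B)\to x$. We obtain components $W_n$ and integers $N_n$. For any $m_n\in W_n$, equation \eqref{periodic} gives
\[
\alpha_{m_n}(0)+N_n-T(m_n)\longrightarrow\rep_{c_*}(x).
\]
We also have $f_{m_n}^{\circ(L+2i)}(0)=\Psi_{m_n}(\alpha_{m_n}(0)+i)$ for integers $0\leq i\leq N_n$. By Theorem \ref{implosion} and \eqref{middle}, the sequence exits at $\theta$.
\end{proof}

\begin{corollary}\label{transfer}
Let $\theta$ and $W_n$ be as in Lemma \ref{components}. Suppose that $a_n\in\cR(H)$, and that the renormalization of $f_{a_n}$ is hybrid equivalent to $f_{m_n}$ with $m_n\in W_n$. Then every accumulation point of $(a_n)$ equals $c_\cC(\eta_\cC(\theta))$ for some parabolic arc $\cC\subset\partial H$.
\end{corollary}
\begin{proof}
Pass to a subsequence such that $a_n\to a$ and the hybrid conjugacies converge as in (R2). The renormalization of $f_a$ is then conjugate to $f_{c_*}$, so it has a simple parabolic fixed point. Thus $a$ lies on a parabolic arc $\cC\subset\partial H$. The parameters $a_n$ are hyperbolic and not in $H$, so they lie outside $\overline H$. The hybrid conjugacies match the critical orbits, and their uniform limit carries $\gamma_{c_*}$ to $\gamma_a$. Hence $(a_n)$ exits at $\theta$, and Lemma \ref{exit} applies.
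\end{proof}

\section{Rigidity of Height Profiles}\label{rigid}

Call two real functions $u_1,u_2$ on an interval \emph{concordant} if
\[
(u_1(s)-u_1(s'))\,(u_2(s)-u_2(s'))\geq0\quad\text{for all }s,s'.
\]
This property passes to pointwise limits. Given parameters $c_1,c_2$ on parabolic arcs, we abbreviate $G_{c_i},J_{c_i},\gamma_{c_i},z_{c_i}$ to $G_i,J_i,\gamma_i,z_i$.

\begin{lemma}[From Order to Conformality]\label{conformal}
Let $\cC_1,\cC_2$ be parabolic arcs. Suppose that $\eta_{\cC_1}$ is concordant with $\eta_{\cC_2}$ or with $-\eta_{\cC_2}$ on some open interval. Then there are $c_i\in\cC_i$ such that $\phi=\gamma_2\circ\gamma_1^{-1}:J_1\to J_2$ agrees with a conformal or anticonformal map near a repelling fixed point of $G_1$.
\end{lemma}
\begin{proof}
Put $D=d^2$ and $\theta_*=1/(d+1)$. Choose $\theta_0$ in the given interval with $D^{n_0}\theta_0\equiv\theta_*\pmod1$ for some $n_0$, and let $c_i=c_{\cC_i}(\eta_{\cC_i}(\theta_0))$. The point $p_i=\gamma_i(\theta_*)$ is a repelling fixed point of $G_i$. Let $\rho_i$ be its multiplier, and let $\kappa_i$ be its Koenigs coordinate, with $\kappa_i'(p_i)=1$. For $s$ in a small interval $(-\delta,\delta)$, put
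\[
\ell_i(s)=\kappa_i(\gamma_i(\theta_*+s)),\qquad\text{so that}\quad\ell_i(s/D)=\ell_i(s)/\rho_i.
\]
Let $\mathbb T$ be the unit circle, and write $\widehat b=b/|b|$. Let $\Sigma$ be the closed set of pairs $(a_1,a_2)\in\mathbb T^2$ for which $\Im(a_1\ell_1)$ and $\Im(a_2\ell_2)$ are concordant on $(-\delta,\delta)$.

\smallskip
\noindent\textbf{Step 1: Rescaling.}\quad
Suppose that $u_1,u_2$ are concordant near $0$, and that
\[
u_i(s)=u_i(0)+\Im(b_i\ell_i(s))+o(|\ell_i(s)|),\qquad b_i\neq0.
\]
Let $n\to\infty$ along a sequence for which $(\widehat\rho_1^{\,n},\widehat\rho_2^{\,n})\to(1,1)$. Then $|\rho_i|^n(u_i(s/D^n)-u_i(0))\to\Im(b_i\ell_i(s))$. Hence $(\widehat b_1,\widehat b_2)\in\Sigma$.

The point $\gamma_i(\theta_0+s/D^{n_0})$ is the image of $\ell_i(s)$ under a conformal germ. By Corollary \ref{expansion}, the preceding observation applies to $u_i(s)=\pm\eta_{\cC_i}(\theta_0+s/D^{n_0})$, with suitable signs. So $\Sigma\neq\emptyset$.

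Let $\Gamma=\{b\in\mathbb T^2:b\Sigma\subset\Sigma\}$. It is a closed subsemigroup of a compact group, and hence a closed subgroup. Suppose that $|s_0|<\delta$ and $D^n(\theta_*+s_0)\equiv\theta_*\pmod 1$, and put $y_i=\gamma_i(\theta_*+s_0)$. Then
\[
\ell_i(s_0+s/D^n)=\ell_i(s_0)+\tau_i(y_i,n)\,\ell_i(s)+o(|\ell_i(s)|),\qquad\tau_i(y,n):=\frac{\kappa_i'(y)}{(G_i^{\circ n})'(y)}.
\]
For each $(a_1,a_2)\in\Sigma$, apply the observation to $u_i(s)=\Im(a_i\ell_i(s_0+s/D^n))$. We find that
\begin{equation}\label{ingroup}
\bigl(\widehat\tau_1(y_1,n),\widehat\tau_2(y_2,n)\bigr)\in\Gamma.
\end{equation}

\smallskip
\noindent\textbf{Step 2: The first projection of $\Gamma$ is infinite.}\quad
Choose $y_0=\gamma_1(\theta_*+s_0)$ with $|s_0|<\delta$ and $G_1^{\circ l}(y_0)=z_1$ for some $l$. Let $R$ be the conformal germ fixing $y_0$ with $G_1^{\circ l}\circ R=G_1^{\circ(l+1)}$. It preserves $J_1$, and it is conjugate to the parabolic germ of $G_1$. In particular $R'(y_0)=1$ and $R\neq\mathrm{id}$. So the holomorphic function $v=(\kappa_1\circ R)'/\kappa_1'$ equals $1$ at $y_0$ and is not constant.

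If $y\in J_1$ is near $y_0$ and $G_1^{\circ n}(y)=p_1$ with $n>l$, then $G_1^{\circ(n-1)}(R(y))=p_1$, and the chain rule gives
\[
v(y)=\tau_1(R(y),n-1)/\tau_1(y,n).
\]
Such points $y$ are dense in $J_1$ near $y_0$. If the first projection of $\Gamma$ were finite, then by \eqref{ingroup} the function $\arg v$ would be constant on a subarc of $J_1$. This contradicts Lemma \ref{rough}.

\smallskip
\noindent\textbf{Step 3: Directions of chords.}\quad
By Step 2, $\Gamma$ contains a subgroup $\{(e^{imt},e^{im't}):t\in\R\}$ with $m\neq0$. Fix $(a_1,a_2)\in\Sigma$. For $s\neq s'$, the non-zero numbers $w_i=a_i(\ell_i(s)-\ell_i(s'))$ satisfy
\[
\Im(e^{imt}w_1)\,\Im(e^{im't}w_2)\geq0\qquad\text{for all }t\in\R.
\]
If $m'=0$, then $w_2$ is always real, contrary to Lemma \ref{rough}. So both factors have only simple zeros, and these zeros must coincide. Either $m'=m$ and $w_2/w_1$ is always real, or $m'=-m$ and $\overline{w_2}/w_1$ is always real.

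In the first case, taking $s'=0$ gives $a_2\ell_2(s)=r(s)\,a_1\ell_1(s)$ with $r(s)\in\R\setminus\{0\}$ for $s\neq0$. The condition on $w_2/w_1$ then gives $r(s)=r(s')$ whenever $\ell_1(s)$ and $\ell_1(s')$ are linearly independent over $\R$. The image of $\ell_1$ does not lie in a line, so $r$ is constant. Thus $\ell_2$ is a constant multiple of $\ell_1$. In the second case, $\ell_2$ is likewise a constant multiple of $\overline{\ell_1}$. This proves the lemma.
\end{proof}

The construction in the next proof is due to Inou \cite{In1}.

\begin{lemma}[An Invariant Algebraic Curve]\label{curve}
Let $c_1,c_2$ lie on parabolic arcs. Let $\phi:J_1\to J_2$ be a homeomorphism that conjugates $G_1$ to $G_2$ and agrees with a conformal map near a repelling fixed point $p$. Then the two arcs have the same period. Moreover, there are non-constant polynomials $\pi_1,\pi_2$ such that the curve $Z=(\pi_1,\pi_2)(\C)$ contains the graph of $\phi$ and satisfies $(G_1\times G_2)(Z)=Z$.
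\end{lemma}
\begin{proof}
Every point $x\in J_1$ has iterated preimages in $J_1$ close to $p$, and $G_i$ has no critical point on $J_i$. So $\phi$ agrees near $x$ with a conformal germ $\phi_x$. By the identity theorem, $\phi_x$ is unique and $\phi_{G_1(x)}\circ G_1=G_2\circ\phi_x$.

Let $\rho$ be the multiplier at $p$, let $L_1$ be the inverse of a Koenigs coordinate there, and let $L_2=\phi_p\circ L_1$. The equations $L_i(\rho\zeta)=G_i(L_i(\zeta))$ extend $L_1,L_2$ to entire functions. At each $\zeta\in\C$, the map $(L_1,L_2)$ parametrizes an irreducible germ of an analytic curve in $\C^2$. The set $X$ of these germs is a Riemann surface, with charts given by normalization, and the natural map $\C\to X$ is holomorphic and onto. The map $(\pi_1,\pi_2):X\to\C^2$ that sends a germ to its base point has non-constant components and is injective outside a countable set. Thus $X$ is neither hyperbolic nor compact, so it is $\C$ or $\C^*$.

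The map $G_1\times G_2$ induces a holomorphic map $F:X\to X$ with $\pi_i\circ F=G_i\circ\pi_i$. All but countably many fibers of $F$ are finite. By Picard's theorem, $F$ is a polynomial on $\C$ or a monomial on $\C^*$. The graph of $\phi_x$ is a point of $X$ for $x$ near $p$, and hence, by iteration, for all $x\in J_1$. The graph of $\phi_{z_1}$ is a fixed point at which $F$ is conjugate to the parabolic germ of $G_1$. Monomials on $\C^*$ and affine maps have no such fixed point. Therefore $X=\C$ and $\deg F\geq2$.

Let $K_i$ be the preimage under $\pi_i$ of the filled Julia set of $G_i$. It is closed and completely invariant under $F$. In the B\"ottcher coordinate of $F$ near infinity, it is therefore invariant under all roots of unity of order $(\deg F)^n$, and so it is a union of circles. If $K_i$ were unbounded, the maximum principle would make $\pi_i$ bounded. Hence $K_i$ is bounded, and $\pi_i$ is a polynomial by Picard's theorem. Comparing degrees gives $\deg G_1=\deg F=\deg G_2$, so the periods agree.
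\end{proof}

\begin{lemma}[The Curve is a Line]\label{line}
Under the hypotheses of Lemma \ref{curve}, $c_2=ac_1$ with $a^{d+1}=1$.
\end{lemma}
\begin{proof}
Let $k$ be the common period, let $\mathbf f=f_{c_1}\times f_{c_2}$, and put $Z_j=\mathbf f^{\circ j}(Z)$. The index $j$ can be taken modulo $2k$. Each $Z_j$ is an irreducible curve with a polynomial parametrization, so its normalization is a polynomial map $(\pi_{1,j},\pi_{2,j}):\C\to Z_j$. The map $\mathbf f$ lifts to antiholomorphic polynomials $F_j$ with
\begin{equation}\label{lift}
\pi_{i,j+1}\circ F_j=f_{c_i}\circ\pi_{i,j}.
\end{equation}

The fibers of $\mathbf f$ are the orbits of the group that multiplies the two coordinates independently by $d$-th roots of unity. So the generic fiber of $Z_j\to Z_{j+1}$ is an orbit of the stabilizer $S_j$ of $Z_j$ in this group. The finite group $S_j$ acts faithfully on the normalization $\C$. Hence it is cyclic, and $\deg F_j=|S_j|\leq d$. By \eqref{lift}, $\deg\pi_{i,j}$ is non-decreasing in $j$. Being periodic, it is a constant $m_i$, and so $|S_j|=d$ for all $j$.

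Choose the normalizations so that $S_j$ acts by rotations about $0$. Then $0$ is the only critical point of $F_j$. With $\omega=e^{2\pi i/d}$, comparison of leading coefficients gives
\[
\pi_{i,j}(\omega w)=\omega^{m_i}\pi_{i,j}(w).
\]

We claim that $m_i=1$ if $d\nmid m_i$. In that case $\pi_{i,j}(0)=0$ for all $j$. Suppose that $m_i>1$. Then $\pi_{i,0}$ has either a zero other than $0$, or a multiple zero at $0$. In both cases, comparing local degrees in \eqref{lift} shows that $c_i$ is a critical value of $\pi_{i,1}$. If $v\neq0$ is a critical value of $\pi_{i,j}$, the corresponding critical point is not $0$, so \eqref{lift} shows that $f_{c_i}(v)$ is a critical value of $\pi_{i,j+1}$. The orbit of $c_i$ is infinite and avoids $0$. So finitely many polynomials have infinitely many critical values, which is absurd. This proves the claim.

Since $S_j$ acts faithfully, $d$ does not divide both $m_1$ and $m_2$. By symmetry we may assume $m_1=1$. If $d\mid m_2$, then $Z$ is the graph of a polynomial in $z^d$. This is impossible, because $\phi$ is injective and $\omega J_1=J_1$. So $m_2=1$ as well, and $Z_j$ is a line $\{(z,a_jz)\}$ with $a_j\neq0$. The relation $\mathbf f(Z_j)=Z_{j+1}$ says that
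\[
a_{j+1}=\overline{a_j}^{\,d}\quad\text{and}\quad c_2=a_{j+1}c_1.
\]
As $c_1\neq0$, all the $a_j$ equal $a=c_2/c_1$. Then $a=\overline a^{\,d}$, and so $a^{d+1}=1$.
\end{proof}

\begin{corollary}\label{profile_rigid}
If $\eta_{\cC_1}$ is concordant with $\eta_{\cC_2}$ or with $-\eta_{\cC_2}$ on some open interval, then a symmetry of $\M$ maps $\cC_1$ to $\cC_2$.
\end{corollary}
\begin{proof}
Take $c_1,c_2$ and $\phi$ from Lemma \ref{conformal}. In the anticonformal case, replace $c_2$ by $\overline{c_2}$ and $\phi$ by $\overline\phi$. By Lemma \ref{line}, a symmetry maps a point of $\cC_1$ to a point of $\cC_2$. Symmetries permute the parabolic arcs, and distinct arcs are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A symmetry $s$ conjugates $f_c$ to $f_{s(c)}$. So it restricts to a combinatorial homeomorphism $\cR(H_1)\to\cR(s(H_1))$.

Conversely, let $\xi$ be a combinatorial homeomorphism. Let $H_2^*$ be the mirror image of $H_2$ in the real axis, and let $\xi^*:\cR(H_1)\to\cR(H_2^*)$ be $\xi$ followed by complex conjugation. Fix $\theta>0$, and take $W_n$ from Lemma \ref{components}. By (R1), there are centers $a_n\in\cR(H_1)$ with $\chi_{H_1}(a_n)\in W_n$. Along a subsequence, $(a_n)$ converges and, for one fixed $\xi'\in\{\xi,\xi^*\}$, the renormalization at $\xi'(a_n)$ is hybrid equivalent to a map in $W_n$. Apply Corollary \ref{transfer} to both $(a_n)$ and $(\xi'(a_n))$. Since $\xi'$ is continuous,
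\begin{equation}\label{match}
\xi'\bigl(c_{\cC_1}(\eta_{\cC_1}(\theta))\bigr)=c_{\cC_2}(\eta_{\cC_2}(\theta))
\end{equation}
for some parabolic arcs $\cC_1\subset\partial H_1$ and $\cC_2\subset\partial H_2\cup\partial H_2^*$.

There are finitely many triples $(\xi',\cC_1,\cC_2)$. For each of them, the set of $\theta$ satisfying \eqref{match} is closed, and these sets cover $(0,\infty)$. So for one triple, \eqref{match} holds on an open interval $\Theta$. The function $c_{\cC_2}^{-1}\circ\xi'\circ c_{\cC_1}$ is continuous and injective on the interval $\eta_{\cC_1}(\Theta)$, and hence monotone. Thus $\eta_{\cC_1}$ is concordant with $\eta_{\cC_2}$ or with $-\eta_{\cC_2}$ on $\Theta$. By Corollary \ref{profile_rigid}, a symmetry maps $\cC_1$ to $\cC_2$. It maps $H_1$ to $H_2$ or to $H_2^*$, and in the latter case we compose it with complex conjugation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{discont}]
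By (R1), Lemma \ref{components} and Corollary \ref{transfer}, for each $\theta>0$ there is a parabolic arc $\cC\subset\partial H$ such that the point
\[
\bigl(c_\cC(\eta_\cC(\theta)),\ c_{\cC_0}(\eta_{\cC_0}(\theta))\bigr)
\]
lies in the closure of the graph of $\chi_H$. This is a closed condition on $\theta$, so one arc $\cC$ works on an open interval $\Theta$. No symmetry maps $\cC$ to $\cC_0$, because their periods differ. By Corollary \ref{profile_rigid}, after shrinking $\Theta$ we have $\eta_\cC(\theta)\neq\eta_{\cC_0}(\theta)$ for all $\theta\in\Theta$.

Since $\chi_H$ preserves critical Ecalle heights, the displayed point does not lie on the graph itself. So $\chi_H$ is discontinuous at every point of $c_\cC(\eta_\cC(\Theta))$. By Corollary \ref{expansion}, this set is a non-degenerate arc.
\end{proof}

\begin{remark}
The combinatorial hypothesis in Theorem \ref{main} is used only to identify the images of the components from Lemma \ref{components}. We do not know whether two baby multicorns that are not related by a symmetry can be homeomorphic by a map that disregards the labels of hyperbolic components.
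\end{remark}

\end{document}
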